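\documentclass[11pt,parskip=half]{scrartcl}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{facts}[theorem]{Facts}

\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\kk}{\mathrm k}
\newcommand{\NN}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\hX}{\widehat{\mathbb X}}
\newcommand{\nSet}{\mathsf{Set}{||}\mathcal V}
\newcommand{\Seq}{\mathsf{Seq}\,}
\newcommand{\Net}{\mathsf{Net}\,}
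\newcommand{\yo}{\mathsf y}
\newcommand{\op}{\mathrm{op}}

\title{Cauchy cocompletion of $\V$-normed categories: one step or $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}{\small
Under either of two conditions on a commutative quantale $\V$, Clementino, Hofmann and Tholen showed that $\V$-normed presheaf categories are Cauchy cocomplete. They deduced the existence of Cauchy cocompletions and asked for a more direct construction. For a class of quantales which contains all those covered by their theorem, we determine exactly when the category of Cauchy sequences provides such a construction. The outcome is a dichotomy. If $\V$ has a certain diagonal property, then the Cauchy sequences of any $\V$-normed category form its Cauchy cocompletion. Otherwise there is a countable $\V$-category whose cocompletion is reached only after adjoining colimits $\omega_1$ times, the largest number possible. The first alternative holds for the Lawvere quantale and for the Lebesgue measure algebra, and the second for the regular open sets of the real line. For the powerset of $\omega_1$, the answer is independent of ZFC.

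We also treat Cauchy nets, for which presheaf categories are cocomplete over every quantale. For the same class of quantales as before, the nets form the corresponding cocompletion precisely when the unit $\kk$ is the join of the elements $u$ with $u\ll v\ll\kk$ for some $v$. In particular, forward Cauchy weights need not form a saturated class. This answers a question of Lai and Zhang, with a complete criterion for integral quantales.}
\end{abstract}

{\small{\em Mathematics Subject Classification:} 18A35, 18D20; 03E17, 06B35, 18F75, 54A20.

{\em Keywords:} quantale, normed category, Cauchy sequence, Cauchy net, normed colimit, Cauchy cocompletion, diagonal property, saturated class of weights, bounding number.}

{\footnotesize\tableofcontents}

\section{Introduction}

To complete a metric space one adjoins the limits of its Cauchy sequences, and one does so only once. The reason is a diagonal argument: a limit of limits of points is itself a limit of points. Likewise, an ordinary category acquires all filtered colimits in a single step, by passage to its ind-objects. Lawvere's {\em normed categories} \cite{Law} comprise both kinds of structure. Given a commutative quantale $(\V,\leq,\otimes,\kk)$, such as $\mathcal R_+=([0,\infty],\geq,+,0)$, a $\V$-normed category $\X$ assigns to each morphism $f$ a value $|f|\in\V$, subject to
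\begin{equation}\label{norm}
\kk\leq|1_x|\qquad\text{and}\qquad|f|\otimes|g|\leq|g\cdot f|.
\end{equation}
Does one step still suffice to complete such a category? If not, how many are needed?

We ask these questions for the notions of Cauchy sequence and normed colimit of Clementino, Hofmann and Tholen \cite{CHT}. Their main theorem \cite[Section 9]{CHT} says that the categories of presheaves with values in the $\V$-normed category $\nSet$ of normed sets are Cauchy cocomplete, provided that $\V$ satisfies one of the following conditions:
\begin{itemize}
\item[(A)] $\kk$ is the join of the elements totally below it;
\item[(B)] the map $\kk\wedge(-)$ preserves all joins.
\end{itemize}
They then obtain the Cauchy cocompletion of $\X$ as the closure of the representable presheaves under normed colimits of Cauchy sequences, and they leave open whether it can be built more directly, as it can for generalized metric spaces \cite{BBR}. Hofmann and Tholen \cite[Theorem 3.4]{HT} have since shown that $\nSet$ is Cauchy cocomplete for every $\V$. Our concern is the finer question of which presheaves make up the closure.

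The obvious candidate for a direct construction is the category $\Seq\X$ of Cauchy sequences in $\X$, with the morphisms of ind-objects. For $\V=\mathcal R_+$ a category of this kind was considered by Kubi\'s \cite{Kub}, who imposes an additional axiom on norms and uses a weaker notion of convergence. Whether the candidate succeeds turns out to depend on a diagonal property (D) of double sequences in $\V$ (Definition \ref{defD}). Our principal result, Theorem \ref{main}, combines two statements. The first uses a condition (R) which follows from each of (A) and (B), and which therefore holds in every integral quantale.
\begin{itemize}
\item If $\V$ satisfies (R) and (D), then $\Seq\X$ is the Cauchy cocompletion of every $\V$-normed category $\X$ (Theorem \ref{seqthm}).
\item If $\V$ is any quantale that fails (D), then there is a countable $\V$-category whose Cauchy cocompletion takes exactly $\omega_1$ steps (Theorem \ref{omegathm}).
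\end{itemize}
No cocompletion takes more than $\omega_1$ steps. Hence, for every quantale covered by the main theorem of \cite{CHT}, the optimal bound is either $1$ or $\omega_1$, and (D) decides which.

For nets in place of sequences, the question has a history in the theory of $\V$-categories, where it asks whether the {\em forward Cauchy weights} form a saturated class. This is known for value quantales \cite{FSW} and, more generally, for integral quantales whose lattice is continuous \cite{LZ07}. Lai and Zhang \cite[Section 4]{LZ20} record the general case as open. With $\ll$ the way-below relation, we prove:
\begin{itemize}
\item If $\kk=\bigvee\{u\mid u\ll v\ll\kk\text{ for some }v\}$, then the Cauchy nets of any $\V$-normed category form its cocompletion with respect to nets (Theorem \ref{netthm}). Under (R) this condition is also necessary, already for $\V$-categories (Theorem \ref{saturation}).
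\end{itemize}
Neither of the criteria for sequences and for nets implies the other.

Sections 2--4 are preparatory. There we extend the presheaf theorem of \cite{CHT} to all quantales and all Cauchy nets, which is a short step beyond \cite{HT}, and we describe the cocompletion. The conditions on $\V$ are introduced in Section 5. Section 6 contains the diagonal arguments, and Sections 7 and 8 contain their converses. Examples follow in Section 9, and an appendix (Section 10) compares (R) with (A) and (B). For quantales failing (R), which are necessarily non-integral, we do not know whether the dichotomy persists (Problem \ref{problem}).

Several of our tools have well-known antecedents. The use of lower limits in quantale-enriched categories goes back to Wagner \cite{Wag}, and reindexing by finite subsets is a standard device for ind-objects. Diagonal properties, and their relation to the bounding number $\mathfrak b$, are familiar from the sequential topology of Boolean algebras \cite{BGJ}. The use of well-founded trees in Section 7 is in the spirit of the spaces of prescribed sequential order of Arhangel'ski\u{\i} and Franklin \cite{AF}.

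\section{Normed convergence of nets}

We fix a commutative unital quantale $\V$ with internal hom $[\text{-},\text{-}]$, and we use the Axiom of Choice freely. Our terminology is that of \cite{CHT}. A functor $F$ between $\V$-normed categories is {\em normed} if $|f|\leq|Ff|$ for all $f$. A {\em $\kk$-isomorphism} is an isomorphism $f$ with $\kk\leq|f|\wedge|f^{-1}|$. The normed functors $\X\to\Y$ and all natural transformations between them form a $\V$-normed category $[\X,\Y]$, with $|\theta|=\bigwedge_x|\theta_x|$; for large $\X$ it is formed in a higher universe. The objects of $\nSet$ are sets $A$ with a function $|\text{-}|:A\to\V$, and its morphisms are all maps $f:A\to B$, with $|f|=\bigwedge_a[|a|,|fa|]$.

Directed sets are small and non-empty, and ``for large $i$'' means ``for all $i$ above some $i_0$''. For a family $(v_i)$ in $\V$ indexed by a directed set we put $\liminf_iv_i=\bigvee_i\bigwedge_{j\geq i}v_j$. Since the outer join is directed,
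\begin{equation}\label{liminf}
(\liminf_iu_i)\otimes(\liminf_iv_i)\leq\liminf_i\,(u_i\otimes v_i).
\end{equation}

\begin{definition}
A {\em net} in a $\V$-normed category $\X$ is a functor $s=(s_{i,j}:x_i\to x_j)_{i\leq j}$ from a directed set $D$ to $\X$. Its {\em modulus} is the monotone map
$$\mu_s(i)=\bigwedge_{i\leq j\leq l}|s_{j,l}|,$$
and $s$ is {\em Cauchy} if $\kk\leq\bigvee_i\mu_s(i)$. A cocone $(\gamma_i:x_i\to x)$ is a {\em normed colimit} of $s$ if
\begin{itemize}
\item[(C1)] it is a colimit in the ordinary category $\X$, and
\item[(C2)] $|f|=\liminf_i|f\cdot\gamma_i|$ for every morphism $f$ with domain $x$.
\end{itemize}
One calls $\X$ {\em Cauchy cocomplete} if all Cauchy sequences ($D=\NN$) have normed colimits.
\end{definition}

For sequences these are the notions of \cite[Sections 5 and 6]{CHT}. As in that paper, (C2) is equivalent to the conjunction of
\begin{itemize}
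\item[(C2a)] $\kk\leq\liminf_i|\gamma_i|$, and
\item[(C2b)] $\liminf_i|f\cdot\gamma_i|\leq|f|$ for every $f$ with domain $x$.
\end{itemize}
For one direction take $f=1_x$, and for the other use \eqref{liminf}. It follows that normed colimits are unique up to $\kk$-isomorphism.

A {\em subnet} of $s$ is a composite $sh$ with a monotone cofinal map $h:E\to D$ of directed sets. Passing to a subnet can only increase a lower limit, and subnets of Cauchy nets are Cauchy.

\begin{lemma}\label{subnet}
Let $s$ be a Cauchy net.

{\em (1)} If $\gamma$ is a normed colimit of $s$, then $\mu_s(j)\leq|\gamma_j|$ for all $j$.

{\em (2)} Every subnet $sh$ has the same normed colimits as $s$.
\end{lemma}

\begin{proof}
Let $\alpha$ be any cocone over $s$, and let $i\leq j$. Above any $e_0\in E$ there is an $e$ with $j\leq he$, and then $\mu_s(i)\otimes|\alpha_{he}|\leq|s_{j,he}|\otimes|\alpha_{he}|\leq|\alpha_j|$. Hence
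$$\mu_s(i)\otimes\liminf_e|\alpha_{he}|\leq|\alpha_j|.$$
With $h$ the identity and $i=j$, this gives (1). Taking the meet over $j\geq i$ and then the join over $i$, we obtain $\liminf_e|\alpha_{he}|\leq\liminf_i|\alpha_i|$, and so equality. Since restriction along $h$ is a bijection on cocones, (2) follows.
\end{proof}

\section{Normed presheaf categories over an arbitrary quantale}

For sequences, part (1) of the next theorem is \cite[Theorem 3.4]{HT}.

\begin{theorem}\label{presheaf}
Let $\V$ be any quantale and $D$ any directed set.

{\em (1)} Every $D$-indexed Cauchy net in $\nSet$ has a normed colimit.

{\em (2)} If $\Y$ has normed colimits of $D$-indexed Cauchy nets, then so does $[\X,\Y]$ for every $\V$-normed category $\X$, and they are formed pointwise.

In particular, all Cauchy nets in $\hX:=[\X^{\op},\nSet]$ have normed colimits.
\end{theorem}

\begin{proof}
(1) Let $(\gamma_i:A_i\to A)$ be the colimit of the Cauchy net $s$ in the category of sets. Any two representatives of an element of $A$ eventually agree, so we may define
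\begin{equation}\label{colimnorm}
|\gamma_ia|=\liminf_{j\geq i}|s_{i,j}a|.
\end{equation}
Since $\mu_s(i)\otimes|a|\leq|s_{i,j}a|$ for all $j\geq i$, we have $\mu_s(i)\leq|\gamma_i|$, whence (C2a). Suppose that $f:A\to B$ satisfies $v\leq|f\cdot\gamma_j|$ for large $j$. Then $v\otimes|s_{i,j}a|\leq|f\gamma_ia|$ for large $j$, and so $v\otimes|\gamma_ia|\leq|f\gamma_ia|$. Thus $v\leq|f|$, which proves (C2b).

(2) For a Cauchy net $s$ with objects $F_i$, each evaluated net $s^x$ is Cauchy, since $\mu_s\leq\mu_{s^x}$. The normed colimits $(\gamma_i^x:F_ix\to Fx)$ form a colimit $F$ in the ordinary functor category. The functor $F$ is normed, since every $f:x\to y$ satisfies
$$|Ff|=\liminf_i|Ff\cdot\gamma_i^x|=\liminf_i|\gamma_i^y\cdot F_if|\geq|f|\otimes\liminf_i|\gamma_i^y|\geq|f|.$$
Lemma \ref{subnet}(1) gives $\mu_s(i)\leq|\gamma_i^x|$ for all $x$, whence (C2a). Finally, for $\theta:F\to G$ and every $x$ we have $\liminf_i|\theta\cdot\gamma_i|\leq\liminf_i|\theta_x\cdot\gamma_i^x|=|\theta_x|$, whence (C2b).
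\end{proof}

\begin{facts}\label{facts}
(1) For $R\in\hX$, $z\in Ry$ and $f:x\to y$ we write $z\cdot f$ for $(Rf)(z)$, so that $|z|\otimes|f|\leq|z\cdot f|$. The Yoneda embedding $\yo:\X\to\hX$ and the Yoneda bijection $\hX(\yo x,R)\cong Rx$ preserve norms.

(2) For a Cauchy net $s$ in $\X$ with objects $x_i$, let $P_s$ be the normed colimit of $\yo s$. Then $P_sx=\operatorname{colim}_i\X(x,x_i)$, normed by \eqref{colimnorm}. A morphism $P_s\to R$ is a family of elements $z_i\in Rx_i$ with $z_j\cdot s_{i,j}=z_i$, and its norm is $\liminf_i|z_i|$.

(3) We regard a $\V$-category $X$ as a $\V$-normed category with exactly one morphism $x\to y$, of norm $X(x,y)$. Its presheaves with singleton values are its {\em weights}, that is, the maps $\phi:X\to\V$ with $X(x,y)\otimes\phi(y)\leq\phi(x)$. The only morphism $\phi\to\psi$ has norm $[\phi,\psi]:=\bigwedge_x[\phi(x),\psi(x)]$, and $\kk$-isomorphic weights are equal. By Theorem \ref{presheaf}, the normed colimit $\phi$ of a Cauchy net of weights $\phi_i$ is a weight, and
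\begin{equation}\label{weights}
\phi(x)=\liminf_i\phi_i(x),\qquad[\phi,\psi]=\liminf_i\,[\phi_i,\psi],\qquad[\yo x,\psi]=\psi(x).
\end{equation}
The weights $P_s=\liminf_iX(\text{-},x_i)$ are the {\em forward Cauchy weights} of \cite{LZ20}.
\end{facts}

\section{The height of a Cauchy cocompletion}

\begin{definition}
Let $\Phi_0\X$ consist of the presheaves that are $\kk$-isomorphic to representables. For an ordinal $\alpha>0$, let $\Phi_\alpha\X$ consist of the normed colimits in $\hX$ of Cauchy sequences with terms in $\bigcup_{\beta<\alpha}\Phi_\beta\X$. These classes, regarded as full subcategories of $\hX$, increase with $\alpha$. We put $\Phi\X=\bigcup_{\alpha<\omega_1}\Phi_\alpha\X$. The {\em height} of $\X$ is the least $\alpha\geq1$ with $\Phi_\alpha\X=\Phi\X$.
\end{definition}

Since $\omega_1$ is regular, $\Phi\X$ is closed under normed colimits of Cauchy sequences, and the height is at most $\omega_1$. The category $\Phi\X$ is the {\em Cauchy cocompletion} of $\X$, in the following sense. Under (A) or (B) this is shown in \cite[Section 11]{CHT}, and our proof is the usual one for closures of representables \cite[Section 5.7]{Kel}.

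\begin{proposition}\label{universal}
Let $\Y$ be Cauchy cocomplete. Every normed functor $F:\X\to\Y$ extends to a normed functor $\Phi\X\to\Y$ preserving normed colimits of Cauchy sequences. For any two functors $G,H:\Phi\X\to\Y$ of this kind, restriction is a norm-preserving bijection from the natural transformations $G\to H$ to the natural transformations $G\yo\to H\yo$.
\end{proposition}

\begin{proof}
Consider the presheaves $P$ for which there are an object $\bar FP$ and norm-preserving bijections
\begin{equation}\label{realize}
\Y(\bar FP,y)\cong\hX(P,\Y(F\text{-},y)),
\end{equation}
natural in $y$. They include the representables, with $\bar F\yo=F$, and $\bar F$ is a normed functor on them. Let $P$ be the normed colimit of a Cauchy sequence of such presheaves $P_m$. Then $(\bar FP_m)$ is Cauchy, and its normed colimit serves as $\bar FP$: by (C1) and (C2), both sides of \eqref{realize} become the same set of cocones, with the same norm. So $\bar F$ is the required extension.

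Given $G$, the canonical map $\Y(GP,y)\to\hX(P,\Y(G\yo\text{-},y))$ is a norm-preserving bijection for representable $P$. By the same argument it is one for all $P\in\Phi\X$, and likewise for $H$. A transformation $\theta:G\yo\to H\yo$ induces morphisms $\Y(H\yo\text{-},y)\to\Y(G\yo\text{-},y)$ of norm at least $|\theta|$. By the Yoneda Lemma these yield a natural extension $GP\to HP$ of $\theta$, of norm at least $|\theta|$. It is unique because colimit cocones are jointly epic.
\end{proof}

\begin{definition}
The objects of $\Seq\X$ are the Cauchy sequences in $\X$. For sequences $s$ and $t$ with objects $x_m$ and $y_n$ we put
$$(\Seq\X)(s,t)=\lim_m\operatorname*{colim}_n\X(x_m,y_n),\qquad|f|=\liminf_m\,\liminf_n|f_{m,n}|,$$
where the $f_{m,n}:x_m\to y_n$, defined for large $n$, are compatible representatives of the $m$-th component of $f$. Composition is that of ind-objects. Using all Cauchy nets instead, we obtain $\Net\X$.
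\end{definition}

\begin{remark}\label{direct}
By Facts \ref{facts}(2), $s\mapsto P_s$ is a norm-preserving equivalence $\Seq\X\simeq\Phi_1\X$. Hence {\em $\Seq\X$, with $\X$ embedded by constant sequences, is the Cauchy cocompletion of $\X$ if, and only if, $\X$ has height $1$.} For ``only if'', note that a normed equivalence $E:\Phi\X\to\Seq\X$ under $\X$ gives $P\cong\hX(\yo\text{-},P)\cong P_{EP}$ for all $P\in\Phi\X$.

The proof of Proposition \ref{universal} applies equally to the closure of the representables under normed colimits of all Cauchy nets. So $\Net\X$ is the cocompletion of $\X$ with respect to Cauchy nets precisely when the presheaves $P_s$ are closed, up to $\kk$-isomorphism, under such colimits.
\end{remark}

\section{Diagonal conditions on the quantale}

The set $\K=\{u\in\V\mid u\leq\kk\}$ is an integral quantale, with the tensor product, joins and non-empty meets of $\V$. Its internal hom is $(u\Rightarrow v)=\kk\wedge[u,v]$. When $\V$ is integral, $\K=\V$.

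\begin{definition}\label{defD}
An {\em array} is a map $d:\NN\times\NN\to\K$ which is monotone in its second variable. The first variable indexes its {\em rows}, and its {\em iterated limit} is
$$\lambda(d)=\liminf_m\bigvee_nd(m,n).$$
The array is {\em Cauchy} if there are $a_0\leq a_1\leq\dots$ with join $\kk$ such that
\begin{equation}\label{cauchyarray}
a_m\leq\bigvee_p\big(d(m,n)\Rightarrow d(l,p)\big)\qquad\text{for all }m\leq l\text{ and all }n.
\end{equation}
A {\em diagonal} is a sequence $(m_j,n_j)_j$ in $\NN\times\NN$ with $m_0<m_1<\dots$, and the {\em value} of $d$ on it is $\liminf_jd(m_j,n_j)$. The {\em diagonal property} of $\V$ is:
\begin{itemize}
\item[(D)] every Cauchy array $d$ has value at least $\lambda(d)$ on some diagonal.
\end{itemize}
\end{definition}

Condition \eqref{cauchyarray} says that the rows of $d$, as subsets of $\K$, form a Cauchy sequence for the non-symmetric Hausdorff distance. Since $v\leq(u\Rightarrow v)$ in $\K$, every array with $\lambda(d)=\kk$ is Cauchy, with $a_m=\bigwedge_{l\geq m}\bigvee_pd(l,p)$. Hence (D) implies:
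\begin{itemize}
\item[(D$_0$)] every array $d$ with $\lambda(d)=\kk$ has value $\kk$ on some diagonal.
\end{itemize}

Recall that $u\ll v$ means that every directed set $S$ with $v\leq\bigvee S$ has a member above $u$. The set $U=\{u\mid u\ll v\ll\kk\text{ for some }v\}$ is a directed subset of $\K$. The condition relevant to nets is:
\begin{itemize}
\item[(W)] $\kk=\bigvee U$.
\end{itemize}

Our last condition allows us to cut norms down to $\K$. For $v\in\V$ put
$$v^\flat=\bigwedge\Big\{\bigvee_{w\in S}(\kk\wedge w)\;\Big|\;S\subseteq\V\text{ directed},\ v\leq\bigvee S\Big\}.$$
This is monotone in $v$, and $v^\flat\leq\kk\wedge v$. We consider:
\begin{itemize}
\item[(R)] $\bigvee_{a\in A}a^\flat=\kk$ for every directed set $A\subseteq\V$ with $\kk\leq\bigvee A$.
\end{itemize}
In particular, (R) gives $\kk^\flat=\kk$. It holds trivially in integral quantales, where $v^\flat=v$, and it follows from each of (A), (B) and (W) by Proposition \ref{compare}.

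\begin{lemma}\label{simultaneous}
Let $d_0,d_1,\dots$ be arrays and $u_0,u_1,\ldots\in\K$. Suppose that, for every $t$ and every infinite $L\subseteq\NN$, the array $d_t$ has value at least $u_t$ on some diagonal with all rows in $L$. Then there is one diagonal on which every $d_t$ has value at least $u_t$. This remains so when its second coordinates are increased.
\end{lemma}

\begin{proof}
Choose such diagonals $\delta_t$ recursively, so that their sets of rows satisfy $L_0\supseteq L_1\supseteq\dots$. Take $l_0<l_1<\dots$ with $l_i\in L_i$, and let $r_i$ be any upper bound of the second coordinates of $\delta_0,\dots,\delta_i$ in row $l_i$. For $i\geq t$, the terms $d_t(l_i,r_i)$ lie above a subsequence of the terms of $d_t$ along $\delta_t$.
\end{proof}

\section{Cocompletion in one step}

Let $\X$ be a $\V$-normed category, and let $(\pi_{m,l}:P_m\to P_l)$ be a Cauchy net in $\hX$, indexed by $M$, with normed colimit $(\gamma_m:P_m\to P)$. We assume that $P_m=P_{s^m}$ for Cauchy nets $s^m:N_m\to\X$, and we look for a single Cauchy net presenting $P$.

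A {\em node} is a pair $q=(m,n)$ with $m\in M$ and $n\in N_m$. It comes with an object $x_q=s^m(n)$ and an element $p_q\in P_mx_q$, the class of the identity. We put
$$\bar p_q=\gamma_m(p_q)\in Px_q\qquad\text{and}\qquad w_q=\mu_\pi(m)\otimes\mu_{s^m}(n).$$
By Lemma \ref{subnet}(1), we have $w_q\leq|\bar p_q|$, and $w_q\leq|\pi_{m,l}(p_q)|$ for all $l\geq m$.

For every $l\geq m$ choose a morphism $x_q\to x_{l,r_0}$ representing $\pi_{m,l}(p_q)\in P_lx_q$. For $l=m$, take $r_0=n$ and the identity. Composing with $s^l$ gives morphisms
$$g_{q,q'}:x_q\to x_{q'}\qquad(q'=(l,r),\ r\geq r_0).$$
We write $q\to q'$ when $g_{q,q'}$ is defined. By \eqref{colimnorm},
\begin{equation}\label{gnorm}
w_q\leq\liminf_r|g_{q,(l,r)}|\qquad\text{for all }l\geq m.
\end{equation}
If $q\to q'=(m',n')$ and $l\geq m'$, then
\begin{equation}\label{gcomp}
g_{q',q''}\cdot g_{q,q'}=g_{q,q''}
\end{equation}
holds for $q''=(l,r)$ with $r$ large, because both sides represent $\pi_{m,l}(p_q)$ and are compatible with $s^l$.

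Finally, by (C1), (C2) and Facts \ref{facts}(2), the morphisms $\theta:P\to R$ correspond, via $z_q=\theta(\bar p_q)$, to the families $z_q\in Rx_q$ such that $z_{q'}\cdot g_{q,q'}=z_q$ whenever $q\to q'$. We call these families {\em coherent}. The norm of $\theta$ is
\begin{equation}\label{thetanorm}
|\theta|=\liminf_m\,\liminf_n|z_{m,n}|.
\end{equation}

\begin{lemma}\label{diagonal}
Let $(q_i)_{i\in D}$ be a family of nodes indexed by a directed set. Assume:
\begin{itemize}
\item[{\em (a)}] for each node $q$ one has $q\to q_i$ for large $i$, and for each pair $q\to q'$ equation \eqref{gcomp} holds with $q''=q_i$ for large $i$.
\end{itemize}
With $J_q=\{u\in\K\mid u\leq|g_{q,q_i}|\text{ for large }i\}$, assume further:
\begin{itemize}
\item[{\em (b)}] $\kk\leq\liminf_iw_{q_i}$ and $\kk\leq\liminf_m\liminf_n\bigvee J_{m,n}$;
\item[{\em (c)}] there is a directed set $B\subseteq\K$ with join $\kk$, each member of which lies in $J_{q_i}$ for cofinally many $i$.
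\end{itemize}
Then $P$ is a normed colimit of $\yo t$, for a Cauchy net $t$ in $\X$ indexed by the finite subsets of the disjoint union $D\sqcup B$.
\end{lemma}

\begin{proof}
For each finite $F\subseteq D\sqcup B$, let $b_F\in B$ be an upper bound of $F\cap B$. By recursion on the size of $F$ we choose $i\in D$, and put $q_F=q_i$, such that:
\begin{itemize}
\item $i$ is an upper bound of $F\cap D$;
\item $q_G\to q_i$ and $b_G\leq|g_{q_G,q_i}|$ for all $G\subsetneq F$;
\item $g_{q_G,q_i}\cdot g_{q_H,q_G}=g_{q_H,q_i}$ for all $H\subsetneq G\subsetneq F$;
\item $b_F\in J_{q_i}$.
\end{itemize}
This is possible because the first three conditions hold for large $i$, and the last for cofinally many $i$. Then $t_{G,F}=g_{q_G,q_F}$ $(G\subseteq F)$ defines a net. For $b\in G\subseteq F$ with $b\in B$ we have $b\leq|t_{G,F}|$, where for $G=F$ we use $b\leq\kk$. So $b\leq\mu_t(\{b\})$, and $t$ is Cauchy. By the first condition, whatever holds for $q_i$ with $i$ large holds for $q_F$ with $F$ large. We show that the cocone given by the elements $\bar p_{q_F}$ is a normed colimit.

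(C1) Let $z_F\in Rx_{q_F}$ be a family compatible with $t$. We must extend it uniquely to a coherent family. Given $q$, we are forced to put $z_q=z_G\cdot g_{q,q_G}$, for any $G$ with $q\to q_G$. This does not depend on $G$, since by (a) it equals $z_F\cdot g_{q,q_F}$ for large $F$. In particular, $z_{q_G}=z_G$. If $q\to q'$, then for large $F$
$$z_{q'}\cdot g_{q,q'}=z_F\cdot g_{q',q_F}\cdot g_{q,q'}=z_F\cdot g_{q,q_F}=z_q.$$

(C2a) This follows from $w_q\leq|\bar p_q|$ and the first part of (b).

(C2b) Let $\theta:P\to R$ have the coherent family $(z_q)$, and let $v\leq|z_{q_F}|$ for large $F$. For every node $q$ and every $u\in J_q$, taking $F$ large gives
$$v\otimes u\leq|z_{q_F}|\otimes|g_{q,q_F}|\leq|z_q|.$$
So $v\otimes\bigvee J_q\leq|z_q|$. By \eqref{thetanorm}, \eqref{liminf} and the second part of (b), we conclude $v\leq|\theta|$.
\end{proof}

\begin{theorem}\label{netthm}
If $\V$ satisfies {\em (W)}, then $\Net\X$ is the cocompletion of $\X$ with respect to Cauchy nets, for every $\V$-normed category $\X$.
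\end{theorem}

\begin{proof}
By Remark \ref{direct} it suffices to verify the hypotheses of Lemma \ref{diagonal}. Say that a set contains {\em almost all} nodes if, for each large $m$, it contains $(m,n)$ for large $n\in N_m$. These sets form a proper filter $D$, which is directed by reverse inclusion. Choose a node $q_i\in i$ for each $i\in D$. Whatever holds for almost all nodes then holds for $q_i$ with $i$ large. This gives (a).

Let $u\ll v\ll\kk$. The elements $e\otimes e$ with $e\ll\kk$ form a directed set with join $\kk$, so one of them lies above $v$. For that $e$, almost all nodes $q=(m,n)$ satisfy $e\leq\mu_\pi(m)$ and $e\leq\mu_{s^m}(n)$, and hence $u\ll w_q$. For such a node $q$, \eqref{gnorm} shows that $u\leq|g_{q,q'}|$ for almost all $q'$. Thus $u\leq w_q$ and $u\in J_q$ hold for almost all $q$. Since $\kk=\bigvee U$, we obtain (b), and (c) with $B=U$.
\end{proof}

\begin{theorem}\label{seqthm}
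If $\V$ satisfies {\em (R)} and {\em (D)}, then $\Seq\X$ is the Cauchy cocompletion of $\X$, for every $\V$-normed category $\X$.
\end{theorem}

\begin{proof}
Now $M$ and all $N_m$ are $\NN$, and we must show $P\in\Phi_1\X$.

{\em Step 1: uniform moduli.} Since $\kk^\flat=\kk$, every row of the array $\kk\wedge\mu_{s^m}(n)$ has join $\kk$. By (D$_0$), this array has value $\kk$ on a diagonal $(m_j,n_j)$. Lemma \ref{subnet}(2) allows us to replace $(P_m)$ by the subsequence $(P_{m_j})$, and $s^{m_j}$ by its tail from $n_j$. So we may assume from the outset that $\kk\leq\liminf_m\mu_{s^m}(0)$. The elements
$$e_m=\mu_\pi(m)\otimes\bigwedge_{l\geq m}\mu_{s^l}(0)$$
then increase, have join at least $\kk$, and satisfy $e_m\leq w_{m,n}$ for all $n$. By (R), the elements $b_m=e_m^\flat$ increase and have join $\kk$.

{\em Step 2: a Cauchy array for each node.} For $q=(m,n)$ define the array
$$d_q(l,r)=\kk\wedge\bigwedge_{r'\geq r}|g_{q,(l,r')}|\quad\text{if }q\to(l,r),\qquad d_q(l,r)=\bot\quad\text{otherwise}.$$
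By \eqref{gnorm} and the definition of $e_m^\flat$,
\begin{equation}\label{rows}
b_m\leq\bigvee_rd_q(l,r)\qquad\text{for all }l\geq m.
\end{equation}
In particular, $b_m\leq\lambda(d_q)$. We claim that, for all $q'=(l,r)$ and $l'\geq l$,
$$b_l\leq\bigvee_{r'}\big(d_q(q')\Rightarrow d_q(l',r')\big),$$
so that $d_q$ is Cauchy. This is trivial unless $q\to q'$. In that case \eqref{gcomp} gives
$$d_q(q')\otimes d_{q'}(l',r')\leq d_q(l',r')$$
for large $r'$, and the claim follows from \eqref{rows} applied to $q'$.

{\em Step 3: choice of the diagonal.} Keeping only infinitely many rows of a Cauchy array yields a Cauchy array whose iterated limit is at least as large. So (D) and Lemma \ref{simultaneous}, applied to the countably many arrays $d_q$, provide a diagonal $q_i=(l_i,r_i)$ with
\begin{equation}\label{value}
b_m\leq\liminf_id_q(q_i)\qquad\text{for all }q=(m,n).
\end{equation}
Hypothesis (a) of Lemma \ref{diagonal} consists of countably many requirements. Each of them is met, in every sufficiently late row $l$, by all $(l,r)$ with $r$ large. Enumerate them, and increase $r_i$ so that $q_i$ meets those of the first $i$ requirements for which row $l_i$ is sufficiently late. Then (a) holds, and \eqref{value} persists.

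{\em Step 4: the remaining hypotheses.} We have $e_{l_i}\leq w_{q_i}$. The elements $\bigwedge_{i\geq j}d_q(q_i)$ lie in $J_q$, so that $b_m\leq\bigvee J_{m,n}$ by \eqref{value}. This proves (b). The array
$$c(i,j)=\bigwedge_{j'\geq j}d_{q_i}(q_{j'})$$
has its $i$-th row in $J_{q_i}$, and that row has join at least $b_{l_i}$. By (D$_0$), $c$ has value $\kk$ on a diagonal $(i_h,j_h)_h$. Since the $J_q$ are down-closed, the countable chain
$$B=\Big\{\bigwedge_{h\geq H}c(i_h,j_h)\;\Big|\;H\in\NN\Big\}$$
satisfies (c).

The net supplied by Lemma \ref{diagonal} is indexed by the finite subsets of a countable set, so it has a subnet indexed by $\NN$. By Lemma \ref{subnet}(2), $P\in\Phi_1\X$.
\end{proof}

\section{Cocompletions of height $\omega_1$}

We now show that a single failure of (D) can be amplified to the greatest possible height. No condition on $\V$ is needed for this. All categories to be constructed are $\V$-categories, and we compute with their weights by \eqref{weights}. We begin with a family of sets indexed by the finite sequences of natural numbers, writing concatenation as juxtaposition.

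\begin{lemma}\label{sets}
There are infinite sets $C_\sigma\subseteq\NN$ $(\sigma\in\NN^{<\omega})$ with $C_\emptyset=\NN$ such that, for every $\sigma$:

{\em (1)} $C_{\sigma0}\subsetneq C_{\sigma1}\subsetneq\dots$, with union $C_\sigma$;

{\em (2)} $C_{\sigma m}\cap C_{\sigma ln}$ is finite for all $m<l$ and all $n$.
\end{lemma}

\begin{proof}
We proceed by recursion on the length of $\sigma$. Put $O_\sigma=C_{\rho m}$ if $\sigma=\rho(m+1)$, and $O_\sigma=\emptyset$ if $\sigma$ is empty or ends in $0$. Suppose that $C_\sigma\supseteq O_\sigma$ has been defined, with $C_\sigma\setminus O_\sigma$ infinite. Partition this difference into infinite sets $E_0,E_1,\dots$, and put
$$C_{\sigma n}=\{t\in O_\sigma\mid t<n\}\cup E_0\cup\dots\cup E_n.$$
Then (1) holds, and $C_{\sigma n}\setminus O_{\sigma n}$ contains $E_n$, so the recursion continues. For (2), note that $C_{\sigma m}\subseteq O_{\sigma l}$, and that $O_{\sigma l}\cap C_{\sigma ln}$ is finite.
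\end{proof}

\begin{definition}
A {\em double system} is a $\V$-category $Q$ on the set $\NN\times\NN$ such that every row $((m,n))_n$ is a Cauchy sequence, and such that the weights $\phi_m=\liminf_nQ(\text{-},(m,n))$ form a Cauchy sequence. Its {\em limit} is the weight $\phi=\liminf_m\phi_m$. A weight of $Q$ is {\em negligible} if it lies below the pointwise join of a countable, possibly empty, set of weights $\liminf_jQ(\text{-},q_j)$, where each $(q_j)$ is a diagonal that is Cauchy in $Q$.
\end{definition}

\begin{proposition}\label{amplify}
If the limit $\phi$ of some double system $Q$ is not negligible, then there is a countable $\V$-category of height $\omega_1$.
\end{proposition}

\begin{proof}
The hypothesis excludes the one-element quantale, so $\kk\neq\bot$.

{\em The $\V$-category.} Let $X$ be the countable set of pairs $x=(m,s)$, where $m\in\NN$ and $s:\{0,\dots,n-1\}^2\to\{0,1\}$ for some $n\in\NN$. We write $\bar x=(m,n)$ and assign to $x$ the finite set
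$$F(x)=\operatorname{graph}(s)\cup\{t\mid s(m,t)\text{ is defined and equals }1\},$$
a subset of $\Omega=(\NN^2\times\{0,1\})\sqcup\NN$. Put
$$X(x,x')=Q(\bar x,\bar x')\quad\text{if }F(x)\subseteq F(x'),\qquad X(x,x')=\bot\quad\text{otherwise}.$$
This makes $X$ a $\V$-category. A weight $\theta$ of $Q$ and a set $C\subseteq\Omega$ give a weight $\theta|C$ of $X$, whose value at $x$ is $\theta(\bar x)$ if $F(x)\subseteq C$, and $\bot$ otherwise. For instance, $\yo x=(\yo\bar x)|F(x)$. If $C\subseteq C'$, then $[\theta,\theta']\leq[\theta|C,\theta'|C']$. Since the sets $F(x)$ are finite, we obtain:
\begin{itemize}
\item[($*$)] if $(\theta_j)$ is Cauchy with normed colimit $\theta$, and the sets $C^j$ increase with union $C$, then $(\theta_j|C^j)$ is Cauchy with normed colimit $\theta|C$.
\end{itemize}

{\em A tree of weights.} Fix a countable ordinal $\beta\geq1$. Build a well-founded tree $T\subseteq\NN^{<\omega}$ as follows. The root $\emptyset$ has rank $\beta$, and vertices of rank $0$ are leaves. A vertex $\sigma$ of rank $\xi>0$ has the children $\sigma n$ $(n\in\NN)$, with ranks $\xi_0\leq\xi_1\leq\dots<\xi$ chosen so that $\sup_n(\xi_n+1)=\xi$.

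List the leaves without repetition as $\tau_0,\tau_1,\dots$. Let $\chi(m,t)=1$ if $t\in C_{\tau_m}$, and $\chi(m,t)=0$ otherwise, and let $\Gamma$ be the graph of $\chi$. For $q=(m,n)$, let $x_q\in X$ be the pair consisting of $m$ and the restriction of $\chi$ to $\{0,\dots,n-1\}^2$. The sets $F(x_{m,n})$ increase with $n$, with union $\Gamma\cup C_{\tau_m}$. Define
$$\psi_{\tau_m}=\phi_m|(\Gamma\cup C_{\tau_m}),\qquad\psi_\sigma=\phi|(\Gamma\cup C_\sigma)\quad\text{if $\sigma\in T$ is not a leaf}.$$
These weights have the following properties.
\begin{itemize}
\item[(i)] The sequence $(\yo x_{m,n})_n$ is Cauchy, with normed colimit $\psi_{\tau_m}$.
\item[(ii)] If $\sigma$ is not a leaf, every subsequence of $(\psi_{\sigma n})_n$ has a Cauchy subsequence with normed colimit $\psi_\sigma$.
\item[(iii)] If $C_\sigma\not\subseteq C$, then $[\psi_\sigma,\theta|C]=\bot$ for every $\theta$.
\end{itemize}
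Property (i) is an instance of ($*$). So is (ii), once we pass to a subsequence of children which either contains no leaves, or consists of leaves $\tau_{m_j}$ with increasing $m_j$. For (iii), fix $t\in C_\sigma\setminus C$ and use induction on the rank. If $\sigma=\tau_m$, then $t\in F(x_{m,n})$ for large $n$, so that (i) and \eqref{weights} give $[\psi_\sigma,\theta|C]=\liminf_n(\theta|C)(x_{m,n})=\bot$. If $\sigma$ is not a leaf, then $t\in C_{\sigma n}$ for large $n$, and we conclude with (ii) and \eqref{weights}.

By (i) and (ii), all $\psi_\sigma$ belong to $\Phi X$. We will show that $\psi:=\psi_\emptyset$ does not belong to $\Phi_\alpha X$ for any $\alpha<\beta$. Since $X$ does not depend on $\beta$, this will finish the proof.

{\em The weights at stage $\alpha$.} We claim that every $\eta\in\Phi_\alpha X$ is of at least one of four types:
\begin{itemize}
\item[(1)] $[\eta,\psi]=\bot$;
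\item[(2)] there is a negligible weight $\theta$ with $\eta(x_q)\leq\theta(q)$ for all $q$;
\item[(3)] $\eta=\yo x_q$ for some $q$;
\item[(4)] $\eta=\psi_\sigma$ for some $\sigma\in T$ of rank at most $\alpha$.
\end{itemize}
If $x=(m,s)$ is not of the form $x_q$, then $\operatorname{graph}(s)\not\subseteq\Gamma$, and so $[\yo x,\psi]=\psi(x)=\bot$. This settles $\alpha=0$. Now let $\eta$ be the normed colimit of a Cauchy sequence $(\eta_j)$ from earlier stages. By Lemma \ref{subnet}(2) we may pass to subsequences at will, and so we assume that all $\eta_j$ have the same type. Types (1) and (2) are inherited by $\eta$, by \eqref{weights} and because countable joins of negligible weights are negligible.

Suppose that $\eta_j=\yo x_{q_j}$. We may assume that $(q_j)$ is constant, or a subsequence of a row, or a diagonal. In the first case $\eta$ has type (3), and in the second it has type (4), by (i). In the third case, the inequality $X(x_q,x_{q'})\leq Q(q,q')$ shows that $(q_j)$ is Cauchy in $Q$ and that $\eta$ has type (2).

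Suppose that $\eta_j=\psi_{\sigma_j}$, with all $\sigma_j$ of rank less than $\alpha$. Every sequence in $T$ has a subsequence which is constant, or of the form $\sigma_j=\rho\,m_j\,\upsilon_j$ with $\rho$ fixed, $m_0<m_1<\dots$ and $\upsilon_j\in\NN^{<\omega}$. This follows by induction on the rank of the tree: if the root occurs only finitely often and the first entries are bounded, then infinitely many terms lie in the subtree of one child of the root. In the constant case $\eta$ has type (4). Otherwise we may assume that the $\upsilon_j$ are all empty or all non-empty.

If they are all empty, then $\eta=\psi_\rho$ by (ii). Infinitely many children of $\rho$ have rank less than $\alpha$, and so all of them do. Hence $\rho$ has rank at most $\alpha$, and $\eta$ has type (4).

If they are all non-empty, then Lemma \ref{sets} shows that $C_{\sigma_j}\cap C_{\sigma_l}$ is finite for $j<l$, while $C_{\sigma_j}$ is infinite. By (iii), $[\eta_j,\eta_l]=\bot$ for all $j<l$, which is impossible for a Cauchy sequence. This proves the claim.

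{\em Conclusion.} Since $\kk\leq[\psi,\psi]$, the weight $\psi$ is not of type (1). By (iii) it is also not of the form $\theta|C$ with $\NN\not\subseteq C$, so it differs from all $\yo x_q$ and from all $\psi_\sigma$ with $\sigma\neq\emptyset$. It is not of type (2), because $\psi(x_q)=\phi(q)$ for all $q$. Hence $\psi\in\Phi_\alpha X$ forces $\beta\leq\alpha$.
\end{proof}

\begin{theorem}\label{omegathm}
For every quantale $\V$ that fails {\em (D)}, there is a countable $\V$-category of height $\omega_1$.
\end{theorem}

\begin{proof}
Necessarily $\kk\neq\bot$. We construct a double system whose limit is not negligible.

{\em Case 1: {\em (D$_0$)} fails,} say for the array $d$. Put $v_m=\bigvee_pd(m,p)$, so that $\liminf_mv_m=\kk$, and define
\begin{equation}\label{Q}
Q((m,n),(l,p))=\begin{cases}\kk&\text{if }m=l\text{ and }n\leq p,\\ d(m,p)&\text{if }m<l\text{ and }n\leq p,\\ \bot&\text{otherwise.}\end{cases}
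\end{equation}
This is a $\V$-category, because all values lie in $\K$ and $d(m,p)$ is monotone in $p$. Its rows are Cauchy. We have $\phi_m(m,n)=\kk$, and $\phi_l(m,n)=v_m$ for $l>m$. Hence
$$[\phi_m,\phi_l]=\liminf_n\phi_l(m,n)\geq v_m\qquad(l\geq m),$$
and $Q$ is a double system. Its limit, given by $\phi(m,n)=v_m$, is not constantly $\bot$. A Cauchy diagonal $q_j=(m_j,n_j)$ would give
$$\kk\leq\liminf_jQ(q_j,q_{j+1})\leq\liminf_jd(m_j,n_{j+1}),$$
contrary to the choice of $d$. So there is no Cauchy diagonal, and $\phi$ is not negligible.

{\em Case 2: {\em (D$_0$)} holds.} Let $d$ be a Cauchy array violating (D), with $(a_m)$ as in \eqref{cauchyarray}. We may replace row $0$ by the constant row $\kk$, and $a_0$ by $\bot$, since this affects neither $\lambda(d)$ nor the values on diagonals. Consider the $\V$-category
$$Q(q,q')=\big(d(q)\Rightarrow d(q')\big).$$
Its rows are Cauchy, and $\phi_l(q)=\bigvee_pQ(q,(l,p))$. So \eqref{cauchyarray} gives $a_m\leq[\phi_m,\phi_l]$ for $l\geq m$, and $Q$ is a double system. For $z=(0,0)$ we have $Q(z,q)=d(q)$ and $\phi(z)=\lambda(d)$. If $\phi$ were negligible, we would therefore have $\lambda(d)\leq\bigvee_{t\in\NN}u_t$, where each $u_t$ is the value of $d$ on some diagonal.

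Let $u$ be the value of $d$ on a diagonal $q_j=(m_j,n_j)$, and let $L\subseteq\NN$ be infinite. Choose $l_0<l_1<\dots$ in $L$ with $l_j\geq m_j$. The $j$-th row of the array $e(j,p)=Q(q_j,(l_j,p))$ has join at least $a_{m_j}$, so $\lambda(e)=\kk$. By (D$_0$), $e$ has value $\kk$ on a diagonal $(j_r,p_r)_r$. With \eqref{liminf} we get
$$\liminf_rd(l_{j_r},p_r)\geq\liminf_rd(q_{j_r})\otimes\liminf_re(j_r,p_r)\geq u.$$
Thus Lemma \ref{simultaneous} applies, with $d_t=d$ for all $t$. It yields a diagonal on which $d$ has value at least $\bigvee_tu_t\geq\lambda(d)$, a contradiction.
\end{proof}

Theorems \ref{seqthm} and \ref{omegathm}, together with Remark \ref{direct}, give our main result.

\begin{theorem}\label{main}
Let $\V$ satisfy {\em (R)}, as it does when it is integral or satisfies {\em (A)} or {\em (B)}. The following are equivalent:
\begin{itemize}
\item[{\em (i)}] $\V$ has the diagonal property {\em (D)};
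\item[{\em (ii)}] $\Seq\X$ is the Cauchy cocompletion of $\X$, for every $\V$-normed category $\X$;
\item[{\em (iii)}] every countable $\V$-category has countable height.
\end{itemize}
Consequently, the largest height of a $\V$-normed category is $1$ if {\em (D)} holds, and $\omega_1$ if it fails.
\end{theorem}

\section{Saturation of forward Cauchy weights}

The class of forward Cauchy weights is {\em saturated} when, for every $\V$-category, the normed colimit of any Cauchy net of forward Cauchy weights is again forward Cauchy. This is the notion of \cite[Sections 3 and 4]{LZ20}, spelled out for the class at hand. To obtain the converse of Theorem \ref{netthm} we use a version of \eqref{Q} for nets. An {\em ideal} is a directed down-closed set.

\begin{lemma}\label{ideals}
Suppose that the forward Cauchy weights are saturated. Let $M$ be a directed poset without greatest element, and let $I_m$ $(m\in M)$ be ideals of $\K$ with $\liminf_m\bigvee I_m=\kk$. Then there is a directed set $B\subseteq\K$ with join $\kk$, each member of which lies in $I_m$ for cofinally many $m$.
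\end{lemma}

\begin{proof}
We may assume $\kk\neq\bot$. Order $N=\prod_mI_m$ pointwise, and define a $\V$-category $Q$ on $M\times N$ by \eqref{Q}, with $d(m,p)$ the $m$-th component of $p$. Put $v_m=\bigvee I_m$. As in Case 1 above, the rows are Cauchy nets, their weights form a Cauchy net, and its normed colimit is given by $\phi(m,n)=v_m$.

By hypothesis, $\phi=\liminf_jQ(\text{-},q_j)$ for a Cauchy net $q_j=(m_j,n_j)$ in $Q$. The values of its modulus $\mu$ form a directed set $B\subseteq\K$ with join $\kk$. For large $m$ we have $\phi(m,n)\neq\bot$, and hence $Q((m,n),q_j)\neq\bot$ for large $j$. So $m_j$ is eventually above any given element of $M$.

Given $i$ and $m$, we can therefore find $j'\geq j\geq i$ with $m\leq m_j<m_{j'}$. Then $\mu(i)\leq Q(q_j,q_{j'})\in I_{m_j}$, as required.
\end{proof}

\begin{theorem}\label{saturation}
Let $\V$ satisfy {\em (R)}. The following are equivalent:
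\begin{itemize}
\item[{\em (i)}] $\V$ satisfies {\em (W)};
\item[{\em (ii)}] $\Net\X$ is the cocompletion of $\X$ with respect to Cauchy nets, for every $\V$-normed category $\X$;
\item[{\em (iii)}] the forward Cauchy weights form a saturated class.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{netthm} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) follows from Remark \ref{direct} and Facts \ref{facts}(3). Assume (iii). Write $\ll'$ for the way-below relation of the lattice $\K$, and consider the directed set $A=\{u\in\K\mid u\ll'\kk\}$.

First we show $\bigvee A=\kk$. Let $\Lambda$ be the set of ideals of $\K$ with join $\kk$. It is closed under binary intersections, since $u\otimes v\leq u\wedge v$ in $\K$. So it is directed by reverse inclusion. Apply Lemma \ref{ideals} to $M=\Lambda\times\NN$ and $I_{(I,r)}=I$. Each member of the resulting set $B$ lies in cofinally many members of $\Lambda$, and therefore in all of them. Thus $B\subseteq A$.

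Next we show that every $u\in A$ satisfies $u\ll'v$ for some $v\in A$. Otherwise there is, for every $v\in A$, an ideal $I_v$ of $\K$ with $v\leq\bigvee I_v$ and $u\notin I_v$. By the first part, Lemma \ref{ideals} applies to $M=A\times\NN$ and $I_{(v,r)}=I_v$. Since $u\ll'\kk$, the element $u$ lies below a member of the resulting set $B$, and hence in some $I_v$. This is a contradiction.

It remains to pass from $\K$ to $\V$. By the definition of $a^\flat$, the relation $u\ll'a^\flat$ implies $u\ll a$. As $\kk^\flat=\kk$, every $a\in A$ satisfies $a\ll\kk$. Given $u\in A$, choose $v$ with $u\ll'v\ll'\kk$. By (R), $v\leq a^\flat$ for some $a\in A$, and then $u\ll a\ll\kk$. So $A\subseteq U$, and (W) holds.
\end{proof}

\section{The two criteria in examples}

The {\em bounding number} $\mathfrak b$ is the least size of a set of functions $\NN\to\NN$ that are not all eventually dominated by a single function. It is uncountable.

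\begin{proposition}\label{bounding}
If $\kk$ is the join of a set $U_0\subseteq U$ with fewer than $\mathfrak b$ elements, then $\V$ satisfies {\em (W)}, {\em (R)} and {\em (D)}.
\end{proposition}

\begin{proof}
Condition (W) is clear, and it implies (R) by Proposition \ref{compare}. Let $d$ be a Cauchy array, with $(a_m)$ as in \eqref{cauchyarray}. For every $u\in U_0$ there is an $m_u$ with $u\ll a_{m_u}$. By \eqref{cauchyarray} there is a function $h_u:\NN\to\NN$ such that
$$u\otimes d(m,n)\leq d(l,h_u(l))\qquad\text{whenever }m_u\leq m\leq l\text{ and }n\leq l.$$
Let $f$ eventually dominate every $h_u$. The value of $d$ on the diagonal $(l,f(l))_l$ lies above $u\otimes d(m,n)$ for all $m\geq m_u$ and all $n$, and so above $u\otimes\lambda(d)$. Now take the join over $u\in U_0$.
\end{proof}

\begin{examples}
(1) Proposition \ref{bounding} applies, with a countable $U_0$, to $\mathcal R_+$ and to $[0,1]$ with any left-continuous t-norm. It also applies whenever $\kk\ll\kk$, as in finite quantales and in the free quantale on a commutative monoid. In all these cases, $\Seq\X$ and $\Net\X$ are the two cocompletions of $\X$. In particular, the direct construction asked for in \cite{CHT} is available for Lawvere's original normed categories.

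(2) The powerset $(\mathcal PS,\subseteq,\cap,S)$ of a set $S$ satisfies (A), (B) and (W). {\em It satisfies {\em (D)} if, and only if, $S$ has fewer than $\mathfrak b$ elements.} For ``if'', let $U_0$ consist of the singletons. If $S$ has at least $\mathfrak b$ elements, choose monotone functions $g_s$ $(s\in S)$ with no common eventual bound, and put $d(m,n)=\{s\mid g_s(m)\leq n\}$. Then $\lambda(d)=S$. If $d$ had value $S$ on a diagonal $(m_j,n_j)$, every $s$ would satisfy $g_s(j)\leq g_s(m_j)\leq n_j$ for large $j$, which is impossible.

So the largest height for $\V=\mathcal P\omega_1$ is $\omega_1$ under the Continuum Hypothesis. It is $1$ under Martin's Axiom together with the negation of the Continuum Hypothesis, since then $\omega_1<\mathfrak b$.

(3) An atomless complete Boolean algebra with $\bot\neq\top$, taken with $\otimes=\wedge$, fails (W). Indeed, below any $u\neq\bot$ there is a decreasing sequence of non-zero elements with meet $\bot$, and their complements show that $u\not\ll\top$. By Theorem \ref{saturation}, {\em the forward Cauchy weights over such a quantale are not saturated.}

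(4) The Lebesgue measure algebra of $[0,1]$ nevertheless satisfies (D). Given an array $d$ with row joins $v_l$, choose $p_l$ such that $v_l\setminus d(l,p_l)$ has measure less than $2^{-l}$. The Borel--Cantelli Lemma gives $\liminf_lv_l\leq\liminf_ld(l,p_l)$.

(5) The algebra $\mathsf{RO}(\mathbb R)$ of regular open sets, which appears among the examples of \cite[Section 3]{CHT}, fails (D). It is isomorphic to the algebra of regular open sets of the Baire space $\NN^\NN$. There the clopen sets $d(m,n)=\{g\mid g(m)\leq n\}$ form an array with $\lambda(d)=\top$. An intersection of entries from infinitely many rows has empty interior, so $d$ has value $\bot$ on every diagonal.
\end{examples}

Thus all four combinations occur, already among integral quantales:
\begin{center}
\begin{tabular}{|l||c|c|}
\hline
$\V$&largest height&one step suffices for nets\\
\hline\hline
$\mathcal R_+$&$1$&yes\\
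Lebesgue measure algebra&$1$&no\\
$(\mathcal P\mathbb R,\cap)$&$\omega_1$&yes\\
$\mathsf{RO}(\mathbb R)$&$\omega_1$&no\\
\hline
\end{tabular}
\end{center}

\section{Appendix: Condition R vs.\ Conditions A and B}

Recall that $u$ is {\em totally below} $v$, written $u\lll v$, if every set $S$ with $v\leq\bigvee S$ has a member above $u$.

\begin{proposition}\label{compare}
One has {\em (A)$\,\Rightarrow\,$(W)$\,\Rightarrow\,$(R)} and {\em (B)$\,\Rightarrow\,$(R)}. For the last implication it suffices that $\kk\wedge(-)$ preserve directed joins.
\end{proposition}

\begin{proof}
Assume (A), and let $u\lll\kk$. Suppose that $u\not\ll v$ for every $v\lll\kk$. Then each such $v$ has a directed set $S_v$ with $v\leq\bigvee S_v$ and with no member above $u$. The union of the $S_v$ has join at least $\kk$, which contradicts $u\lll\kk$. Hence $u\in U$, and (W) follows.

Assume (W), and let $A$ be directed with $\kk\leq\bigvee A$. If $u\ll v\ll\kk$, then $v\leq a$ for some $a\in A$. So $u\ll a$ and $u\leq\kk$, which gives $u\leq a^\flat$. Taking the join over $u\in U$ yields (R).

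If $\kk\wedge(-)$ preserves directed joins, then $a^\flat=\kk\wedge a$ for all $a$, and (R) is immediate.
\end{proof}

\begin{remark}
Condition (R) can fail. Take the lattice consisting of a chain $\bot<c_0<c_1<\dots<\top$ and an element $\kk$ that is comparable only to $\bot$ and $\top$. Let $\kk$ be neutral, $\bot$ absorbing, and all other products $\top$. In this quantale $\kk\leq\bigvee_nc_n$, so that $\kk^\flat=\bot$.
\end{remark}

Theorems \ref{presheaf} and \ref{omegathm} and Proposition \ref{universal} do not require (R). Our proof of Theorem \ref{seqthm} does, and so the following question remains open.

\begin{problem}\label{problem}
Is there a quantale $\V$ for which the largest height of a $\V$-normed category is neither $1$ nor $\omega_1$? Such a quantale would have to satisfy (D) and fail (R).
\end{problem}

\end{document}
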